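\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}

\newcommand{\LDT}{\mathrm{LDT}}
\newcommand{\eLDT}{\mathrm{eLDT}}
\newcommand{\eLNDT}{\mathrm{eLNDT}}
\newcommand{\LK}{\mathrm{LK}}
\newcommand{\eLK}{\mathrm{eLK}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\oneLK}{\mbox{\rm 1-LK}}
\newcommand{\TreeLDT}{\mbox{\rm Tree-LDT}}
\newcommand{\TreeoneLK}{\mbox{\rm Tree-1-LK}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Cls}{\mathrm{Cls}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sequent}{\,\longrightarrow\,}
\newcommand{\tr}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Square-root simulations for proof systems of\\ decision trees and branching programs}
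\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper compares Frege and extended Frege systems with the systems LDT and
eLDT, whose lines are sequents of decision trees and of branching programs.
The main result converts an extended Frege refutation of size~$s$ into an
eLDT refutation of size $2^{O(\sqrt{s\log s})}$. Thus a proof system for
log-space simulates the proof system for polynomial time with only a square
root in the exponent. The same bound holds one level down: LDT, which is
equivalent to depth-one Frege, simulates both eLDT and Frege in size
$2^{O(\sqrt{s\log s})}$.

Consequently, a sufficiently strong separation of Frege from extended Frege
would already separate Frege from eLDT. We also answer a question of Buss,
Das and Knop by showing that tree-like depth-one LK needs size
$s^{\Omega(\log s)}$ to simulate tree-like LDT, which matches their upper
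bound.
\end{abstract}

\section{Introduction}

Many propositional proof systems are classified by the complexity of their
lines. Frege proofs manipulate formulas, and extended Frege proofs manipulate
circuits~\cite{CR}. Buss, Das and Knop~\cite{BDK} added systems for decision
trees ($\LDT$), for branching programs ($\eLDT$) and for nondeterministic
branching programs ($\eLNDT$). The last two are intended to capture reasoning
in log-space and nondeterministic log-space; they have been studied further
by Das and Delkos~\cite{DD}. Write $\LK$ and $\eLK$ for the sequent calculus
versions of Frege and extended Frege. Then each system in the list
\[
\LDT,\qquad \LK,\qquad \eLDT,\qquad \eLNDT,\qquad \eLK
\]
polynomially simulates the ones before it.

The basic problem about this list is what it costs to move in the other
direction. It is shown in~\cite{BDK} that $\LK$ simulates $\eLNDT$ in
quasipolynomial size, so the three middle systems are close together. This
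leaves two large gaps, one at each end. The present paper bounds both of
them. In the table below, $s$ is the size of the proof being simulated.
\begin{center}
\begin{tabular}{llll}
\toprule
Simulated & Simulating & Size & \\
\midrule
$\eLK$ & $\eLDT$ & $2^{O(\sqrt{s\log s})}$ & Theorem~\ref{thm:eLK}\\[0.4ex]
$\eLDT$, $\eLNDT$ & $\LK$ & $s^{O(\log s)}$ & \cite{BDK}\\[0.4ex]
$\eLDT$, $\LK$ & $\LDT$ & $2^{O(\sqrt{s\log s})}$ & Theorem~\ref{thm:LDT}\\[0.4ex]
$\TreeLDT$ & $\TreeoneLK$ & $s^{\Theta(\log s)}$ & \cite{BDK}, Theorem~\ref{thm:tree}\\
\bottomrule
\end{tabular}
\end{center}

The first row is the main result. The standard way to remove extension is to
substitute a formula for each extension variable. For circuits with $s$
gates, the classical bound on the size of these formulas is
$2^{O(s/\log s)}$~\cite{PV}. We know of no earlier general simulation of
extended Frege by $\LK$, $\eLDT$ or $\eLNDT$ with a square root in the
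exponent. In our bound, the exponent in fact depends only on the size of the
largest circuit represented by a formula of the proof.

The simulation ties the quasipolynomial gap in the middle of the list to the
problem of Frege versus extended Frege. If $\LK$ needs size
$2^{\omega(\sqrt{s\log s})}$ to simulate $\eLK$, then $\eLDT$ is
superpolynomially stronger than $\LK$. If $\LK$ needs size
$2^{s^{1-o(1)}}$, then the exponent $\log s$ in the second row is optimal up
to a factor $(\log s)^{o(1)}$. See Corollary~\ref{cor:savitch}.

The branching programs used for the first row are not ours. They come from
the tree evaluation algorithm of Cook and Mertz~\cite{CM}, with several bits
packed into each field element as in Goldreich~\cite{Gol}.
Williams~\cite{Wil} used that algorithm to simulate time by square-root
space, and Shalunov~\cite{Sha} obtained the space bound $O(\sqrt{s\log s})$
for circuits. Small programs for the gates do not by themselves give a
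simulation. The equations relating these programs are tautologies in up to
$\Omega(s)$ variables, and they must be proved without examining all
assignments. Our contribution is to give such proofs, by an induction that
never assumes the values of more than $O(\sqrt{s\log s})$ gates at once.

For the third row, the closest earlier results are those of Filmus, Pitassi
and Santhanam~\cite{FPS} and M\"uller~\cite{Mul}. They simulate Frege proofs
by subexponential size proofs of sufficiently large constant depth. Our
simulation has depth one, since $\LDT$ is equivalent to $\oneLK$~\cite{BDK},
and it applies to branching programs. Following Valiant~\cite{Val}, we guess
the values of a few nodes so that the remaining computations are shallow.
However, a fixed small set of nodes cannot cut all long paths in a
dag~\cite{Sch}. We therefore let the set depend on the truth assignment, and
prove inside $\LDT$ that it stays small. As a consequence, an $\LDT$ lower
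bound of $2^{n^{1/2+\epsilon}}$ for a CNF of size~$n$ would give superlinear
lower bounds for $\eLDT$ and $\LK$.

The lower bound in the fourth row settles the first open question
of~\cite{BDK}.

The limits of these results should be stated. We prove neither a polynomial
simulation nor a superpolynomial separation among $\LK$, $\eLDT$ and $\eLK$.
For a formula with $n$ variables, the square-root bounds improve on truth
tables only when the relevant size parameter is $o(n^2/\log n)$.

Section~\ref{sec:prelim} reduces proofs with extension to resolution.
Sections \ref{sec:eLK} and~\ref{sec:LDT} give the two simulations, and
Section~\ref{sec:tree} gives the separation.

\section{Refutations, circuits and branching programs}\label{sec:prelim}

\subsection{The proof systems}

We recall the definitions of~\cite{BDK}. A \emph{$\DT$ formula} is a literal,
or has the form $(ApB)$ for $\DT$ formulas $A,B$ and a literal~$p$. The
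latter has the value of $A$ when $p$ is false and the value of $B$ when $p$
is true. The constants $0$ and $1$ abbreviate $(x\,x\,\overline x)$ and
$(\overline x\,x\,x)$.

The system $\LDT$ has the initial sequents $p\sequent p$,\; $p,\overline
p\sequent$\; and $\sequent p,\overline p$. Its rules are weakening,
contraction, cut, and the \emph{decision rules}
\[
\frac{A,\Gamma\sequent\Delta,p\qquad p,B,\Gamma\sequent\Delta}
     {ApB,\Gamma\sequent\Delta}
\qquad\qquad
\frac{\Gamma\sequent\Delta,A,p\qquad p,\Gamma\sequent\Delta,B}
     {\Gamma\sequent\Delta,ApB}.
\]
The system $\LK$ uses formulas built from literals by $\land$ and $\lor$,
with the usual rules in place of the decision rules. In $\oneLK$, every
formula is a clause or a term.

The systems $\eLDT$ and $\eLK$ also allow \emph{extension variables}
$e_1,e_2,\dots$ as leaves of formulas, with initial sequents $e_i\sequent
A_i$ and $A_i\sequent e_i$. Here $A_i$ may contain $e_j$ only for $j<i$. An
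extension variable may not be the literal $p$ in $(ApB)$.

Proofs are dag-like unless the system has the prefix ``Tree''. The
\emph{size} of a proof is the number of occurrences of literals and extension
variables in it and in its extension axioms. A \emph{refutation} of a CNF~$F$
derives the empty sequent, using an additional initial sequent $\sequent
p_1,\dots,p_r$ for each clause $p_1\lor\dots\lor p_r$ of~$F$. All our
simulations can be carried out in time polynomial in the stated size bounds.
Logarithms are to base~2.

\subsection{Extension axioms as clauses}

It is convenient to work in resolution. We allow weakening, and we allow the
clauses $z\lor\overline z$ as axioms. The variables of a resolution
derivation are called \emph{atoms}, since they will include gates and nodes.

Let $\alpha$ be a partial assignment to atoms, let $u,v$ be atoms, and let
$a\in\{0,1\}$. We write $\alpha\Rightarrow u=a$ for the clause, and
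$\alpha\Rightarrow u=v$ for the pair of clauses, expressing these
implications. Two manipulations are used repeatedly.
\begin{itemize}
\item \emph{Chaining.} From $\alpha\Rightarrow u=v$ and $\alpha\Rightarrow
v=w$, two steps derive $\alpha\Rightarrow u=w$.
\item \emph{Resolving away.} Suppose $\alpha,\beta\Rightarrow X$ has been
derived for every assignment $\beta$ to $r$ given atoms. Then $O(2^r)$ steps
derive $\alpha\Rightarrow X$.
\end{itemize}

\begin{definition}
A \emph{circuit} $C$ is a sequence of gates. A \emph{wire} is a gate or a
propositional variable. Each gate $g$ has a list $w_1,\dots,w_r$ of distinct
inputs, which are variables or earlier gates, and an arbitrary function
$f_g\colon\{0,1\}^r\to\{0,1\}$. The set $\Def(C)$ consists of the clauses
\[
w_1=\alpha_1,\dots,w_r=\alpha_r\;\Rightarrow\; g=f_g(\alpha)
\qquad\qquad(g\in C,\ \alpha\in\{0,1\}^r).
\]
The \emph{cone} of $g$ is the subcircuit consisting of the gates from which
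there is a path to~$g$, including $g$ itself.
\end{definition}

\begin{definition}
A \emph{program} $P$ is a sequence of nodes. Each node $v$ is either a
\emph{sink} with a label $a\in\{0,1\}$, or it tests a variable $x$ and has
two earlier nodes $v_0,v_1$ as \emph{successors}. The set $\Ax(P)$ contains
the unit clause $v=a$ for each sink, and the clauses
\[
x=0\Rightarrow v=v_0\qquad\text{and}\qquad x=1\Rightarrow v=v_1
\]
for each other node. If $v_0=v_1$, we call $v$ a \emph{jump} to~$v_0$. In
this case $v=v_0$ is derived by resolving away~$x$.
\end{definition}

\begin{lemma}\label{lem:normal}
Let $F$ be a CNF.
\begin{enumerate}
\item[\rm(a)] An $\eLK$ refutation of $F$ of size $s$ yields a circuit $C$ of
fan-in at most two with $O(s)$ gates, and a resolution refutation of
$F\cup\Def(C)$ of size $s^{O(1)}$.
\item[\rm(b)] An $\eLDT$ or $\LK$ refutation of $F$ of size $s$ yields a
program $P$ with $O(s)$ nodes, and a resolution refutation of $F\cup\Ax(P)$
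of size $s^{O(1)}$.
\item[\rm(c)] If $P$ has $N$ nodes and $F\cup\Ax(P)$ has a resolution
refutation of size~$R$, then $F$ has an $\eLDT$ refutation of size
$(R+N)^{O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), we associate an atom or literal $\tr A$ with each formula
$A$ in a sequent. The sequent $\Gamma\sequent\Delta$ becomes the clause
consisting of the negations of the $\tr A$ for $A\in\Gamma$, and the $\tr B$
for $B\in\Delta$. Cuts become resolution steps. A logical inference becomes a
constant number of resolution steps, once we have the clauses expressing the
value of its principal formula in terms of its immediate constituents.

For (a), take a gate for each distinct compound subformula, and an identity
gate for each extension variable. The required clauses follow from $\Def(C)$.

For (b) with $\eLDT$, take two sinks $\mathbf 0,\mathbf 1$ and a node for
each distinct subformula. A literal is a node whose successors are the sinks.
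The node for $(ApB)$ tests the variable of~$p$ and has the nodes for $A$ and
$B$ as its successors, in the appropriate order. The node for $e_i$ jumps to
the node for~$A_i$. The required clauses follow from $\Ax(P)$.

For (b) with $\LK$, let $A$ be a formula and $u_0,u_1$ be nodes. We build a
\emph{copy} of $A$, with one new node for each leaf of~$A$ and with entry
node $P(A;u_0,u_1)$. The node $P(p;u_0,u_1)$ goes to $u_1$ if $p$ is true and
to $u_0$ otherwise. Further,
\begin{align*}
P(A\land B;u_0,u_1)&=P(A;\,u_0,\,P(B;u_0,u_1)),\\
P(A\lor B;u_0,u_1)&=P(A;\,P(B;u_0,u_1),\,u_1).
\end{align*}
For each formula $A$ that is a member of some sequent, build a
\emph{standard} copy with entry node $\tr A=P(A;\mathbf 0,\mathbf 1)$. This
uses at most $s+2$ nodes in all.

Consider any other copy of such an $A$, with exits $u_0,u_1$. Let $v$ be a
node of the standard copy and $v'$ the corresponding node of the other copy,
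where $\mathbf 0,\mathbf 1$ correspond to $u_0,u_1$. We derive $v=a\Rightarrow
v'=u_a$, for both values of~$a$, by induction on~$v$. For a sink this is a
weakening of an axiom. For other nodes it takes a constant number of steps,
because $v$ and $v'$ test the same variable and have corresponding
successors. If $A\land B$ or $A\lor B$ is the principal formula of an
inference, then $A$ and $B$ are members of its premises. Applying the
preceding derivations to the copies of $A$ and $B$ inside the standard copy
of the principal formula gives the required clauses.

For (c), take an extension variable $e_v$ for each node. Define it as the
constant $a$ if $v$ is a sink labelled~$a$, and as $(e_{v_0}\,x\,e_{v_1})$
otherwise. Write clauses as sequents by placing negated atoms in the
antecedent. The sequent $e_v\sequent e_v$ follows by a cut from the two
extension axioms for~$e_v$. Each clause of $\Ax(P)$ then follows from an
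extension axiom by a decision inference, weakenings and a cut. Resolution
steps are simulated by cuts and structural rules.
\end{proof}

The \emph{line size} of an $\eLK$ refutation is the largest number of gates
in a cone of the circuit constructed in part~(a). Thus it is the size of the
largest circuit represented by one of the formulas.

\subsection{Queries in $\LDT$}

\begin{lemma}\label{lem:local}
Let $c\ge1$. A valid $\DT$ sequent of size $Z\geq 2$, in which at most $c$
formulas are not literals, has a $\TreeLDT$ proof of size $Z^{O(c)}$.
\end{lemma}

\begin{proof}
This is the completeness argument of~\cite{BDK}, with a count of its size.
Apply decision rules backwards until only literals remain. The rules are
invertible, so all sequents obtained are valid. Each application replaces one
formula by an immediate subformula and adds a literal. Hence the tree has at
most $Z^c$ leaves, and every sequent has size at most~$Z$. A valid sequent of
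literals is a weakening of an initial sequent.
\end{proof}

A \emph{query of depth~$t$} is a function $q$ from truth assignments to a
finite set, given by a decision tree of depth at most~$t$. Let $[q=a]$ be the
$\DT$ formula obtained by labelling the leaves of value~$a$ with the
constant~$1$, and the other leaves with~$0$. It has size $2^{O(t)}$.

\begin{lemma}\label{lem:split}
Let $q$ be a query of depth $t$ with values $a_1,\dots,a_r$. The sequent
$\Gamma\sequent\Delta$ has an $\LDT$ derivation from the sequents
$[q=a_i],\Gamma\sequent\Delta$. Its size is polynomial in $2^t$, $r$ and the
size of $\Gamma\sequent\Delta$.
\end{lemma}

\begin{proof}
Consider a leaf of $q$ with value $a$, and let $\Lambda$ consist of the
literals on the path to it. Lemma~\ref{lem:local} proves
$\Lambda\sequent[q=a]$. Cutting on the variables of the tree combines these
sequents into $\sequent[q=a_1],\dots,[q=a_r]$. Now cut with the given
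sequents.
\end{proof}

We call this \emph{splitting on~$q$}.

\section{$\eLDT$ simulates $\eLK$}\label{sec:eLK}

We first treat shallow circuits whose gates have large fan-in.

\begin{theorem}\label{thm:gates}
Let $C$ be a circuit with $s$ gates, depth $h$ and fan-in at most~$b$, where
$b\ge2$. There is a program $P$, with a node $e_g$ for each gate~$g$, such
that the clauses of $\Def(C)$, with $e_g$ in place of~$g$, have a resolution
derivation from $\Ax(P)$. The program and the derivation have size
$s\cdot2^{O(b+h\log b)}$.
\end{theorem}

For a variable $x$, we let $e_x$ denote $x$ itself.

\subsection{The program}

This subsection presents the procedure of Cook and Mertz~\cite{CM}, in a form
where each call concerns a single wire.

Let $\kappa=\lceil\log b\rceil$ and $m=\lceil b/\kappa\rceil$. Let $\F$ be
the field with $2^{2\kappa}\le4b^2$ elements, and let $H\subseteq\F$ be an
$\F_2$-subspace of dimension~$\kappa$. Since $\kappa m\ge b$, there are
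vectors $c_1,\dots,c_b\in H^m$ that are linearly independent over~$\F_2$.

Let $g$ be a gate with $r$ inputs. By interpolation on $H^m$, there is a
polynomial $p_g$ over $\F$ in $m$ variables, of degree less than $2^\kappa$
in each variable, with
\[
p_g(\alpha_1c_1+\dots+\alpha_rc_r)=f_g(\alpha)
\qquad\text{for all }\alpha\in\{0,1\}^r.
\]
Its total degree is at most $m(2^\kappa-1)\le2^\kappa(2^\kappa-1)<|\F|-1$.
The sum of $\lambda^j$ over the nonzero $\lambda\in\F$ is $1$ for $j=0$, and
is $0$ for $0<j<|\F|-1$. Expanding in powers of $\lambda$ therefore gives
\begin{equation}\label{eq:interp}
\sum_{\lambda\ne0}p_g(\lambda y+z)=p_g(z)
\qquad\text{for all }y,z\in\F^m.
\end{equation}

The procedure has two registers $R_0,R_1$, each holding an element of~$\F^m$.
A \emph{state} is a pair $\tau\in\F^m\times\F^m$ of register contents. There
are $2^{4\kappa m}=2^{O(b)}$ states. We write $\tau+_ic$ for the result of
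adding $c\in\F^m$ to register~$i$.

For a wire $w$, a vector $c\in\F^m$ and $i\in\{0,1\}$, we define a list of
instructions $\Add(w,c,i)$. If $w$ is a variable~$x$, it is the single
instruction ``if $x$ is true, add $c$ to $R_i$''. If $w$ is a gate $g$ with
inputs $w_1,\dots,w_r$, it consists of the following steps, repeated for each
nonzero $\lambda\in\F$.
\begin{enumerate}
\item[(1)] Multiply $R_{1-i}$ by $\lambda$.
\item[(2)] Execute $\Add(w_j,c_j,1-i)$ for $j=1,\dots,r$.
\item[(3)] Add $p_g(R_{1-i})\cdot c$ to $R_i$.
\item[(4)] Execute $\Add(w_j,c_j,1-i)$ for $j=1,\dots,r$ again.
\item[(5)] Multiply $R_{1-i}$ by $\lambda^{-1}$.
\end{enumerate}
At the top level, this list has at most $4b^2(3+2b)\le14b^3$ items, each
being an instruction or a recursive call. With all calls written out, it has
at most $(14b^3)^h$ instructions.

The following statement about the top level is all that we need. It does not
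mention the truth values of any variables.

\begin{lemma}\label{lem:top}
Let $\alpha\in\{0,1\}^r$. In $\Add(g,c,i)$, replace each top-level call
$\Add(w_j,c_j,1-i)$ by the operation $\tau\mapsto\tau+_{1-i}\alpha_jc_j$. The
resulting list maps every state $\tau$ to $\tau+_if_g(\alpha)c$.
\end{lemma}

\begin{proof}
Let $z=\sum_j\alpha_jc_j$, and let $y$ be the initial content of $R_{1-i}$.
In round~$\lambda$, this register holds $\lambda y+z$ after step~(2). As $\F$
has characteristic two, steps (4) and~(5) restore it to~$y$. The total added
to $R_i$ is thus $\sum_{\lambda\neq0}p_g(\lambda y+z)\cdot c$. By
\eqref{eq:interp}, this is $p_g(z)c=f_g(\alpha)c$.
\end{proof}

For each gate $d$, let $L_d$ be the list $\Add(d,c_1,0)$ with all calls
written out, and let $\ell_d$ be its length. The program $P$ has a node
$N_{d,k,\tau}$ for each gate~$d$, each $0\le k\le\ell_d$ and each
state~$\tau$.
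\begin{itemize}
\item If $k=\ell_d$, the node is a sink. Its label is $1$ if $R_0\ne0$
in~$\tau$, and is $0$ otherwise.
\item If instruction $k+1$ is ``if $x$ is true, add $c$ to $R_i$'', the node
tests~$x$. Its successors are $N_{d,k+1,\tau}$ and $N_{d,k+1,\tau+_ic}$.
\item Any other instruction maps $\tau$ to a definite state $\tau'$. The node
then jumps to $N_{d,k+1,\tau'}$.
\end{itemize}
Finally, set $e_d=N_{d,0,(0,0)}$. The number of nodes is
$s\cdot2^{O(b+h\log b)}$.

\subsection{Proving the gate equations}

\begin{proof}[Proof of Theorem~\ref{thm:gates}]
An \emph{occurrence} of $\Add(w,c,i)$ is a triple $(d,k,k')$ such that
instructions $k+1,\dots,k'$ of $L_d$ are the expansion of that call. We
include the outermost call, which gives the occurrence $(d,0,\ell_d)$. For
every such occurrence, every state $\tau$ and every $a\in\{0,1\}$, we will
derive
\begin{equation}\label{eq:call}
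e_w=a\;\Rightarrow\;N_{d,k,\tau}=N_{d,k',\,\tau+_iac}.
\end{equation}
This says that every call to $w$, in every context, agrees with the single
node~$e_w$. We argue by induction on~$w$, treating all occurrences in all
lists $L_d$ together. If $w$ is a variable, the clauses \eqref{eq:call}
belong to $\Ax(P)$.

Let $w$ be a gate $g$ with inputs $w_1,\dots,w_r$. For $\alpha\in\{0,1\}^r$,
we also write $\alpha$ for the partial assignment
$e_{w_1}=\alpha_1,\dots,e_{w_r}=\alpha_r$. Fix an occurrence $(d,k,k')$ of
$\Add(g,c,i)$, a state~$\tau$, and~$\alpha$. Follow the top-level items of
this occurrence, updating the state as in Lemma~\ref{lem:top}. Each item
gives an equality between the node before it and the node after it. For an
instruction, the equality comes from a jump. For a call to~$w_j$, it is the
induction hypothesis \eqref{eq:call} with $a=\alpha_j$. All these equalities
hold under~$\alpha$. Chaining them, and using Lemma~\ref{lem:top} to identify
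the last state, we derive
\begin{equation}\label{eq:chain}
\alpha\;\Rightarrow\;N_{d,k,\tau}=N_{d,k',\,\tau+_if_g(\alpha)c}.
\end{equation}

Apply \eqref{eq:chain} to the occurrence $(g,0,\ell_g)$, with $\tau=(0,0)$.
Its left side is~$e_g$. Since $c_1\ne0$, its right side is a sink labelled
$f_g(\alpha)$. Hence we derive
\begin{equation}\label{eq:def}
\alpha\;\Rightarrow\;e_g=f_g(\alpha).
\end{equation}
These are the clauses of $\Def(C)$ for the gate~$g$.

To complete the induction step, return to an arbitrary occurrence
$(d,k,k')$, and fix $\tau$ and~$a$. For each $\alpha$, the clauses
\[
\alpha,\;e_g=a\;\Rightarrow\;N_{d,k,\tau}=N_{d,k',\,\tau+_iac}
\]
are weakenings of \eqref{eq:chain} if $a=f_g(\alpha)$, and of \eqref{eq:def}
otherwise. Resolving away $\alpha$ gives \eqref{eq:call}. In particular, the
hypotheses about the inputs of $g$ have been discharged, so hypotheses do not
accumulate as the depth increases.

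There are at most $s(h+1)(14b^3)^h$ occurrences, $2^{O(b)}$ states, and $2^b$
choices of~$\alpha$. Each combination uses $b^{O(1)}$ steps, on clauses with
at most $b+3$ literals. This gives the stated size.
\end{proof}

\subsection{The simulation}

\begin{theorem}\label{thm:eLK}
If $F$ has an $\eLK$ refutation of size $s$ and line size at most~$w$, where
$w\ge2$, then $F$ has an $\eLDT$ refutation of size
$s^{O(1)}2^{O(\sqrt{w\log w})}$. In particular, it has one of size
$2^{O(\sqrt{s\log s})}$.
\end{theorem}

\begin{proof}
Let $C$ be the circuit of Lemma~\ref{lem:normal}(a). By
Lemma~\ref{lem:normal}(c), it suffices to find a program, with a node for
each gate of~$C$, from whose axioms $\Def(C)$ can be derived within the
stated size.

First consider a circuit $D$ with at most $w$ gates, of fan-in at most two.
Let $t=\lceil\sqrt{w\log w}\,\rceil$, and divide $D$ into consecutive blocks
of at most $t$ gates. Each block reads at most $2t$ wires from outside the
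block. Regard every gate as a function of the outside wires of its block.
This gives a circuit $D'$ with the same gates, fan-in at most $b=2t$, and
depth at most $h=\lceil w/t\rceil$. Since $b+h\log b=O(\sqrt{w\log w})$,
Theorem~\ref{thm:gates} derives $\Def(D')$ in size $2^{O(\sqrt{w\log w})}$.

Let $K$ be a clause of $\Def(D)$ defining a gate in some block, and let
$\alpha$ be an assignment to the outside wires of that block. Every atom of
$K$ either is assigned by~$\alpha$, or has its value under $\alpha$ given by
a clause of $\Def(D')$. These values satisfy~$K$. Thus $\alpha\Rightarrow K$
follows by weakening, from an axiom or from a clause of $\Def(D')$. Resolving
away $\alpha$ derives~$K$.

Now apply this construction separately to the cone of each gate $g$ of~$C$.
We obtain nodes $e^g_d$, for the gates $d$ in that cone, together with
derivations of their defining clauses. Represent $g$ by the node $e^g_g$. If
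a gate $g'$ is an input of~$g$, then the cone of $g'$ is contained in the
cone of~$g$. For each $d$ in the cone of~$g'$, in order, derive
$e^g_d=e^{g'}_d$. Each equality takes a constant number of steps, since its
two sides have the same defining clauses and their inputs have already been
proved equal. In particular we get $e^g_{g'}=e^{g'}_{g'}$. Substituting these
equalities into the defining clauses of $e^g_g$ gives the clauses of
$\Def(C)$ for~$g$.
\end{proof}

Two special cases give polynomial size. By Theorem~\ref{thm:eLK}, $\eLDT$
polynomially simulates $\eLK$ refutations of size $s$ and line size
$O(\log^2s/\log\log s)$. By Theorem~\ref{thm:gates}, it also polynomially
simulates size~$s$ resolution refutations with arbitrary extension gates of
fan-in $O(\log s)$, nested to depth $O(\log s/\log\log s)$.

\begin{corollary}\label{cor:savitch}
Let $0<\epsilon\le1$. If $\LK$ simulates $\eLDT$ refutations of size $S$ in
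size $2^{O((\log S)^{2-\epsilon})}$, then $\LK$ simulates $\eLK$ refutations
of size $s$ in size $2^{O((s\log s)^{1-\epsilon/2})}$. In particular, if
$\LK$ does not simulate $\eLK$ in size $2^{O(\sqrt{s\log s})}$, then $\LK$
does not polynomially simulate $\eLDT$.
\end{corollary}

\begin{proof}
Compose the assumed simulation with Theorem~\ref{thm:eLK}, for which $\log
S=O(\sqrt{s\log s})$. The last assertion is the case $\epsilon=1$.
\end{proof}

\section{$\LDT$ simulates $\eLDT$ and $\LK$}\label{sec:LDT}

\begin{theorem}\label{thm:LDT}
Let $P$ be a program with $s\ge2$ nodes, and suppose $F\cup\Ax(P)$ has a
resolution refutation $\rho$ of size~$R$. Then $F$ has an $\LDT$ refutation
of size $R^{O(1)}2^{O(\sqrt{s\log s})}$.

Consequently, an $\eLDT$ or $\LK$ refutation of size $s$ can be converted
into an $\LDT$ refutation of size $2^{O(\sqrt{s\log s})}$.
\end{theorem}

The second assertion follows from the first by Lemma~\ref{lem:normal}(b). The
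idea for the first is to mark nodes until every computation quickly meets a
sink or a mark. Once values are guessed for the marks, every node is computed
by a shallow decision tree.

Number the nodes $1,\dots,s$ in their given order, and put
\[
t=\bigl\lceil\sqrt{s\log s}\,\bigr\rceil,\qquad k=\lfloor s/t\rfloor+1.
\]
Then $kt>s$ and $k\log s=O(t)$. Call a derivation \emph{small} if it has size
$R^{O(1)}2^{O(t)}$. All queries below have depth at most $2t+1$. By
Lemma~\ref{lem:local}, a valid sequent with a bounded number of literals and
formulas $[q=a]$ has a small proof.

Under a truth assignment, the \emph{path} of a node $v$ starts with $v$ and
follows successors until it reaches a sink. Its nodes are strictly
decreasing.

\begin{definition}
Let $M$ be a set of non-sink nodes, called \emph{marks}. A \emph{stop} is a
sink or a mark. A node $v$ is \emph{$M$-long} if there is no stop among the
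first $2t$ nodes of its path. The query $q_{M,v}$ returns the $t$-th node of
the path if $v$ is $M$-long, and returns $\bot$ otherwise. Let $\Theta_M$ be
the cedent consisting of the formulas $[q_{M,v}=\bot]$ for all nodes~$v$.
\end{definition}

\subsection{When no node is long}

\begin{lemma}\label{lem:short}
If $|M|\le k$, then $\Theta_M\sequent$ has a small derivation from~$F$.
\end{lemma}

\begin{proof}
Fix $c\colon M\to\{0,1\}$. For each node $v$, define a query $D^c_v$ as
follows. Look for the first stop among the first $2t$ nodes of the path
of~$v$. Return its label if it is a sink, and return $c(z)$ if it is a
mark~$z$. If there is no such stop, return~$0$.

For a mark $z$ that tests~$x$, let $E^c_z$ be the query that reads the value
$a$ of $x$ and then evaluates $D^c_{z_a}$. Let $\Lambda_c$ consist of the
formulas $[E^c_z=c(z)]$ for $z\in M$.

Write the clauses of $\rho$ as sequents, and substitute $[D^c_v=1]$ for each
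node~$v$. Add $\Theta_M,\Lambda_c$ to every antecedent. Resolution steps
become cuts, and tautological clauses are handled by Lemma~\ref{lem:local}.
It remains to derive the clauses of $\Ax(P)$. We check that each is valid
given at most one formula of $\Theta_M,\Lambda_c$, so that
Lemma~\ref{lem:local} applies.

For a sink, no hypothesis is needed. Otherwise let $v$ test $x$, and suppose
$x$ has value~$a$.
\begin{itemize}
\item If $v\in M$, then $D^c_v=c(v)$. The hypothesis $[E^c_v=c(v)]$ says that
$D^c_{v_a}=c(v)$ as well.
\item If $v\notin M$, then $v$ is not a stop. The hypothesis
$[q_{M,v}=\bot]$ gives a stop among the first $2t$ nodes of its path. The
first such stop is also the first stop on the path of~$v_a$, and it occurs
earlier there. Hence $D^c_v=D^c_{v_a}$.
\end{itemize}
We therefore have a small derivation of $\Theta_M,\Lambda_c\sequent$ for each
of the at most $2^k$ functions~$c$.

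The query $E^c_z$ visits only nodes smaller than $z$ after its first step, so
it depends only on the values of $c$ at smaller marks. We can thus remove the
hypothesis for the largest mark $z$ by splitting on $E^c_z$, combining the
two functions that differ only at~$z$. Continuing through the marks in
decreasing order yields $\Theta_M\sequent$.
\end{proof}

\subsection{When there are many marks}

A \emph{history} of length $r$ is a sequence
$\eta=(u_1,z_1),\dots,(u_r,z_r)$ of pairs of nodes, in which the $z_j$ are
distinct non-sinks. Put $M_j=\{z_1,\dots,z_j\}$, and let $\Gamma_\eta$
consist of the formulas
\[
G_j\;=\;[q_{M_{j-1},u_j}=z_j]\qquad(1\le j\le r).
\]
Thus $\Gamma_\eta$ says that each new mark is the $t$-th node of a path that
was long with respect to the previous marks.

\begin{lemma}\label{lem:many}
If $\eta$ has length $k$, then $\Gamma_\eta\sequent$ has a small proof.
\end{lemma}

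\begin{proof}
Under a truth assignment, let $S_j$ be the set of the first $t$ nodes on the
path of~$u_j$, or all its nodes if there are fewer. If $G_j$ is true, then
$|S_j|=t$. We claim that if $i<j$ and both $G_i$ and $G_j$ are true, then
\begin{equation}\label{eq:disjoint}
S_i\cap S_j=\emptyset.
\end{equation}
Indeed, two paths coincide after they meet. From a node of $S_i$, the path
reaches $z_i$ in at most $t-1$ steps. A common node would therefore put $z_i$
among the first $2t-1$ nodes of the path of~$u_j$. Since $z_i\in M_{j-1}$,
this contradicts~$G_j$.

As $kt>s$, the sets $S_1,\dots,S_k$ cannot be disjoint and all of size~$t$.
We now carry out this count in $\LDT$. For $0\le m\le s$, let $n_{j,m}$ be
the query returning $|S_j\cap\{1,\dots,m\}|$. For $a\in\{0,\dots,t\}^k$, let
$\Sigma_{m,a}$ consist of the formulas $[n_{j,m}=a_j]$ for $1\le j\le k$. By
induction on~$m$, we prove
\begin{equation}\label{eq:count}
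\Gamma_\eta,\Sigma_{m,a}\sequent
\qquad\text{whenever}\quad a_1+\dots+a_k>m.
\end{equation}
For $m=0$, some $a_j$ is positive. The formula $[n_{j,0}=a_j]$ is then
unsatisfiable, and Lemma~\ref{lem:local} applies.

For $m>0$, split on $n_{1,m-1},\dots,n_{k,m-1}$. It suffices to prove
$\Gamma_\eta,\Sigma_{m,a},\Sigma_{m-1,a'}\sequent$ for each~$a'$. If
$\sum_ja'_j>m-1$, use the induction hypothesis. Otherwise
$\sum_j(a_j-a'_j)\ge2$, and there are two cases.
\begin{itemize}
\item Some $a_j-a'_j$ is at least~$2$. Then $[n_{j,m}=a_j]$ and
$[n_{j,m-1}=a'_j]$ are contradictory.
\item There are $i<j$ with $a_i-a'_i=a_j-a'_j=1$. The four corresponding
formulas imply $m\in S_i\cap S_j$. By \eqref{eq:disjoint}, they contradict
$G_i$ and~$G_j$.
\end{itemize}
Each case involves at most six formulas, so Lemma~\ref{lem:local} applies
again.

Finally, take $m=s$ and $a=(t,\dots,t)$ in \eqref{eq:count}, and cut with the
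valid sequents $G_j\sequent[n_{j,s}=t]$. The proof considers at most
$(s+1)(t+1)^{2k}=2^{O(t)}$ triples $(m,a,a')$, so it is small.
\end{proof}

\subsection{The simulation}

\begin{proof}[Proof of Theorem~\ref{thm:LDT}]
We derive $\Gamma_\eta\sequent$ for every history $\eta$ of length at
most~$k$, by downward induction on the length. Length $k$ is
Lemma~\ref{lem:many}.

Let $\eta$ be shorter, with set of marks~$M$, and let $v$ be any node. A
value $z\ne\bot$ of $q_{M,v}$ is a non-sink outside~$M$. Hence $\eta,(v,z)$
is a history, and the induction hypothesis gives
$\Gamma_\eta,[q_{M,v}=z]\sequent$. Splitting on $q_{M,v}$ now yields
\[
\Gamma_\eta\sequent[q_{M,v}=\bot].
\]
Cutting these $s$ sequents against the sequent $\Theta_M\sequent$ of
Lemma~\ref{lem:short} gives $\Gamma_\eta\sequent$.

For the empty history, this is a refutation of~$F$. There are at most
$(k+1)s^{2k}=2^{O(t)}$ histories, and each contributes a small derivation.
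\end{proof}

\begin{corollary}
If every $\LDT$ refutation of $F$ has size at least $2^L$, then every $\eLDT$
or $\LK$ refutation of $F$ has size $\Omega(L^2/\log L)$. If every $\eLDT$
refutation of $F$ has size at least $2^L$, then every $\eLK$ refutation of
$F$ has size $\Omega(L^2/\log L)$.
\end{corollary}

\begin{proof}
In each case, Theorem \ref{thm:LDT} or~\ref{thm:eLK} gives
$L=O(\sqrt{s\log s})$ for a refutation of size~$s$.
\end{proof}

\section{$\TreeoneLK$ does not polynomially simulate $\TreeLDT$}
\label{sec:tree}

A $\DT$ formula $A$ is translated in~\cite{BDK} into an equivalent set of
clauses. One sets $\Cls(p)=\{p\}$ and
\[
\Cls(ApB)=\{p\lor K:K\in\Cls(A)\}\cup\{\overline p\lor K:K\in\Cls(B)\}.
\]
It is proved there that a $\TreeLDT$ proof of $A_1,\dots,A_r\sequent$ of size
$s$ yields a $\TreeoneLK$ proof of $\Cls(A_1),\dots,\Cls(A_r)\sequent$ of
size $s^{O(\log s)}$. They ask whether polynomial size is possible. We show
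that their bound is optimal, by a tree-like use of the method of guessing the
values of shallow decision trees.

Let $k=2^r$, and take a $k\times k$ array of variables. For a set $X$ of $k$
variables, let $\Pi(X)$ be the $\DT$ formula for their parity that branches
on the first $k-1$ variables and has a literal of the last variable at each
leaf. Let $\overline\Pi(X)$ be the same formula with its leaves negated. The
sequent $T_k$ has empty succedent. Its antecedent consists of $\Pi(X)$ for
the first column~$X$, and $\overline\Pi(X)$ for every other column and every
row~$X$. It has size $2^{\Theta(k)}$.

\begin{theorem}\label{thm:tree}
The sequent $T_k$ has a $\TreeLDT$ proof of size $2^{O(k)}$. Every
$\TreeoneLK$ proof of its translation has size $2^{\Omega(k^2)}$.
\end{theorem}

\begin{proof}
For the upper bound, we describe a tree of cuts from the endsequent upwards.
A cut on $\Pi(X)$ has one branch with $\Pi(X)$ in the antecedent and one with
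$\Pi(X)$ in the succedent. We say that these branches give $X$ the
\emph{answers} $1$ and $0$, respectively.

A \emph{box of level $j$} is a set $I\times J$, where $I$ is a dyadic
interval of $k/2^j$ rows and $J$ is a dyadic interval of $2^j$ columns. Every
box has $k$ variables. The boxes of level $0$ are the columns, and those of
level $r$ are the rows. At stage~$j$, the current branch will have an
interval $I$ of $k/2^j$ rows such that all the level~$j$ boxes $I\times J$
have answers, and the sum of these answers is odd.

Begin by cutting on all columns. If some answer disagrees with the
corresponding formula of~$T_k$, close the branch using
Lemma~\ref{lem:local}. Otherwise we have reached stage~$0$.

At stage $j<r$, divide $I$ into halves $I'$ and~$I''$. Cut on all the
level~$j+1$ boxes $I'\times J$ and $I''\times J$. If $J$ has halves $J'$
and~$J''$, then the two pairs
\[
I\times J',\;\; I\times J''
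\qquad\text{and}\qquad
I'\times J,\;\; I''\times J
\]
partition the same set of variables. If, for some~$J$, the sums of their
answers differ modulo~$2$, then these four formulas form a valid subsequent.
We close the branch by Lemma~\ref{lem:local} and weakening. Otherwise the
answers for one of $I'$ and $I''$ have odd sum, and we have reached
stage~$j+1$. At stage~$r$, a row $X$ has answer~$1$. This contradicts
$\overline\Pi(X)$, and Lemma~\ref{lem:local} closes the branch.

Every branch has at most $k+\sum_{j<r}k/2^j\le3k$ cuts. Every formula has
size $2^{O(k)}$. Hence the proof has size $2^{O(k)}$.

For the lower bound, note that the clauses in the translation of $T_k$ form
the Tseitin formula of the graph $K_{k,k}$ with one odd vertex. Resolution
polynomially simulates tree-like depth-one $\LK$ on sets of
clauses~\cite{Kra,BB}. It therefore suffices to bound the size of resolution
refutations of this formula.

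We use two theorems of Ben-Sasson and Wigderson~\cite{BSW}. First, refuting
the Tseitin formula of a connected graph with odd total charge requires width
at least the minimum number of edges leaving a set that contains between one
third and two thirds of the vertices. Second, a $k$-CNF in $n$ variables that
requires width $W\ge k$ requires size $\exp(\Omega((W-k)^2/n))$.

Consider a set of $a$ rows and $b$ columns, where $u=a+b$ lies between $2k/3$
and $4k/3$. The number of edges leaving it is
\[
a(k-b)+b(k-a)\;=\;ku-2ab\;\ge\;u(k-u/2)\;\ge\;4k^2/9.
\]
Since there are $k^2$ variables, the size is $2^{\Omega(k^2)}$.
\end{proof}

The proof also shows that dag-like resolution does not polynomially simulate
$\TreeLDT$.

\section{Conclusions}

We have bounded the two large gaps in the hierarchy of~\cite{BDK}. Passing
from circuits to branching programs, and passing from branching programs to
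decision trees, each costs at most $2^{O(\sqrt{s\log s})}$ in proof size. The
first simulation rests on the Cook--Mertz procedure and its short correctness
proof. The second rests on the fact that, under each assignment, the
computations of a branching program form a forest. We have not proved that
either bound is optimal.

\begin{question}
Is there a family of CNFs with $\eLDT$ refutations of size $s$ that requires
$\LDT$ refutations of size $2^{s^{1/2-o(1)}}$?
\end{question}

Improving the first simulation by the present method, in which every gate is
represented by a node, would require smaller branching programs for arbitrary
circuits. A different possibility is to keep a weaker bound but obtain a
Frege proof. Composing Theorem~\ref{thm:eLK} with the quasipolynomial
simulation of~\cite{BDK} loses the entire saving.

\begin{question}
Does $\LK$ simulate $\eLK$ in size $2^{O(s^{1-\epsilon})}$ for some
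$\epsilon>0$?
\end{question}

By Corollary~\ref{cor:savitch}, a negative answer would separate $\LK$ from
$\eLDT$, and would show that the quasipolynomial simulation of $\eLDT$ by
$\LK$ is essentially the best possible.

\end{document}
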